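\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\vac}{|0\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\expo}{e^{-\frac{1}{\nu}\int\alpha(Z)}}

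\title[Free field realization of SUSY W-algebras]{A Short Proof of the Free Field Realization of Supersymmetric W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Song identifies a supersymmetric (SUSY) W-algebra of generic level with the joint kernel of screening operators. We give an elementary proof that needs neither spectral sequences nor a classical limit. In a suitably ordered PBW basis, the standard part of the SUSY BRST differential is a linear function of the level, and the coefficient of the level is a Koszul differential. The theorem then follows from the Koszul homotopy and the fact that a matrix has finitely many eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

W-algebras arose as symmetry algebras in two-dimensional conformal field theory, and they are constructed from affine vertex algebras by quantum Hamiltonian reduction \cite{FF90,KRW03}. Madsen and Ragoucy \cite{MR94} carried out this reduction in superspace. Molev, Ragoucy and Suh \cite{MRS21} later formulated it within the theory of supersymmetric (SUSY) vertex algebras of Heluani and Kac \cite{HK07}. The construction starts from a basic simple Lie superalgebra $\g$, an odd nilpotent element $f$ of an $\mathfrak{osp}(1|2)$ subalgebra, and a level $k\in\CC$. It produces the SUSY W-algebra $W^k(\bar\g,f)$ as the cohomology of a differential $d_0+d_1$, where $d_0$ is the standard BRST differential and $d_1$ is the contribution of $f$.

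A more concrete description is provided by screening operators. Feigin and Frenkel \cite{FF92} showed that a principal W-algebra of generic level is the joint kernel of such operators on a Heisenberg vertex algebra; see also \cite[Chapter 15]{FB04}. Genra \cite{Gen17} extended this to Lie superalgebras and arbitrary even nilpotent elements, and Song \cite{Son24} obtained the corresponding theorem for SUSY W-algebras. More recently, Tanabe \cite{Tan26} has studied explicit realizations in two orthosymplectic families, and Iwane \cite{Iwa26} has constructed screening operators for SUSY affine vertex algebras.

The proof in \cite{Son24} follows the method of \cite{Gen17}, and its difficult part is the cohomology of $d_0$. A first spectral sequence reduces the theorem to this cohomology. The complex is then placed in a family over a polynomial ring, and generic base change and a second spectral sequence compare it with its classical limit. A third spectral sequence computes the cohomology of the limit.

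In this paper, we work at the given level throughout. The level enters the commutation relations only through the currents of the degree zero subalgebra $\g_0$, and $d_0$ commutes with these currents. We therefore write them on the left of each PBW monomial, where $d_0$ does not act on them. In this basis one has the exact formula
\begin{equation}\label{eq:intro pencil}
 d_0=(k+h^\vee)\,\delta+d',
\end{equation}
where $\delta$ is a Koszul differential and neither $\delta$ nor $d'$ depends on $k$. For the Koszul homotopy $\eta$, it follows that
\[
 d_0\eta+\eta d_0=(k+h^\vee)N+R,
\]
where $N$ counts factors in a monomial and $R$ does not depend on $k$. Modulo the subcomplex $\ker N$, this operator is invertible unless $-(k+h^\vee)$ is an eigenvalue of $N^{-1}R$. This determines the cohomology of $d_0$, and a short induction gives Song's theorem.

\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:screening}]\label{thm:intro}
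For all $k$ outside a countable subset of $\CC$, the Miura map is an isomorphism of SUSY vertex algebras
\[
 W^k(\bar\g,f)\simeq\bigcap_{[\alpha]\in[I_0]}\ker\Big(\sum_{\beta\in[\alpha]}(f|u_\beta)\,\phi^\beta_{(0|0)}\Big)\subset V^{\xi_k}(\bar\g_0),
\]
where $\phi^\beta_{(0|0)}$ acts in the cohomology of $d_0$. If $\g_0$ is a Cartan subalgebra $\h$, then
\[
 W^k(\bar\g,f)\simeq\bigcap_{\substack{\alpha\in\Pi\\ (f|u_\alpha)\neq0}}\ker\int\expo\,dZ\subset\widehat\pi,
\]
where $\nu=\sqrt{k+h^\vee}$ and $\widehat\pi$ is the SUSY Heisenberg vertex algebra of $\h$.
\end{theorem}

The notation is that of \cite{Son24} and is recalled below. Theorem \ref{thm:intro} is the main theorem of that paper, including the identification of the embedding with the Miura map. We use no result of \cite{Son24}. Our only input from the theory of SUSY W-algebras is the presentation of the BRST complex in \cite{MRS21}, which is valid at every level and is also the starting point of \cite{Son24}.

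Several of our ingredients are well known. The plan of treating $d_0$ first goes back to Feigin and Frenkel and is the plan of \cite{Gen17,Son24}. The Koszul differential appears in \cite{Son24} as the linear part of the classical differential. Proving vanishing by inverting a Laplacian is a classical device \cite{Kos61}, and the final induction is the staircase argument for a double complex, used for W-algebras in \cite{dBT94}. The characterization of a vertex operator by its commutators is taken from the theory of lattice vertex algebras \cite[Chapter 5]{Kac98}. Our contribution is the formula \eqref{eq:intro pencil} in the quantum complex itself, which makes the passage to the classical limit unnecessary.

The paper is arranged as follows. Section \ref{sec:W} recalls SUSY W-algebras and states what we need from \cite{MRS21}. In Section \ref{sec:FF} we establish \eqref{eq:intro pencil} and deduce Theorem \ref{thm:intro}. Appendix \ref{app:vertex} contains the computation of one vertex operator, which is needed for the case $\g_0=\h$.

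\section{Supersymmetric W-algebras}\label{sec:W}

\subsection{Notations}
We write $p(x)$ for the parity of $x$, and all commutators and tensor products obey the sign rule. We treat the $N_K=1$ SUSY vertex algebras of \cite{HK07} in components. Such an algebra is a vertex superalgebra with an odd derivation $D$ of all $(n)$th products satisfying $D^2=\partial$. With $Z=(z,\theta)$, the superfield and the $\Lambda$-bracket are
\[
 Y(x,Z)=Y(x,z)+\theta\,Y(Dx,z),\qquad [x{}_\Lambda y]=[Dx{}_\lambda y]+\chi[x{}_\lambda y].
\]
The super residue $\int dZ$ takes the coefficient of $z^{-1}\theta$, so that
\[
 x_{(0|0)}:=(Dx)_{(0)}=\int Y(x,Z)\,dZ.
\]
For even $x$, this operator is an odd derivation of all $(n)$th products. It anticommutes with $D$, because $[D,(Dx)_{(0)}]=(\partial x)_{(0)}=0$.

\subsection{The SUSY BRST complex}
Let $\g$ be a finite-dimensional basic simple Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$. Fix a subalgebra $\Span\{E,e,H,f,F\}\simeq\mathfrak{osp}(1|2)$, in which $(E,H,F)$ is an $\mathfrak{sl}(2)$ triple, $[e,e]=2E$ and $[f,f]=-2F$. We normalize the form by $(E|F)=1$. The eigenspaces of $\ad\frac H2$ give a grading $\g=\bigoplus_{j\in\frac12\ZZ}\g_j$ with $e\in\g_{1/2}$ and $f\in\g_{-1/2}$. Put $\n=\g_{>0}$ and $\n_-=\g_{<0}$.

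Choose a Cartan subalgebra $\h\subset\g_0$ containing $H$. Let $\{u_\alpha\}_{\alpha\in I_+}$ be a basis of $\n$ consisting of root vectors, where $I_+$ lists the roots of $\n$ with multiplicity. Let $\{u^\alpha\}$ be the basis of $\n_-$ with $(u^\alpha|u_\beta)=\delta_{\alpha,\beta}$, and write $p(\alpha)=p(u_\alpha)$. With $h^\vee$ the dual Coxeter number, we set
\[
 \ell=k+h^\vee .
\]

The SUSY BRST complex is freely generated by elements $\bar a$ of parity $p(a)+1$, depending linearly on $a\in\g$, and by ghosts $\phi_\alpha$, $\phi^\alpha$ of parities $p(\alpha)$, $p(\alpha)+1$. The nonzero brackets of these elements are
\[
 [\bar a{}_\Lambda\bar b]=(-1)^{p(a)(p(b)+1)}\overline{[a,b]}+\ell\chi(a|b),\qquad
 [\phi^\alpha{}_\Lambda\phi_\alpha]=[\phi_\alpha{}_\Lambda\phi^\alpha]=1 .
\]
For $a\in\g$, put $\phi_a=\sum_\alpha(u^\alpha|a)\phi_\alpha$ and $\phi^a=\sum_\alpha(a|u_\alpha)\phi^\alpha$. Consider the even elements
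\[
 d_{\mathrm{st}}=\sum_{\alpha}\no{\bar u_\alpha\phi^\alpha}+\frac12\sum_{\alpha,\beta}(-1)^{p(\alpha)(p(\beta)+1)}\,\no{\phi_{[u_\alpha,u_\beta]}\phi^\beta\phi^\alpha},\qquad
 d_f=-\sum_\alpha(f|u_\alpha)\phi^\alpha,
\]
and let $d_0=(d_{\mathrm{st}})_{(0|0)}$ and $d_1=(d_f)_{(0|0)}$. Then $(d_0+d_1)^2=0$, and the \emph{SUSY W-algebra} $W^k(\bar\g,f)$ is the cohomology of $d_0+d_1$ \cite{MRS21}.

\subsection{Building blocks}
For $a\in\g_{\le0}$, put
\[
 J_a=\bar a+\sum_{\beta\in I_+}(-1)^{(p(a)+1)(p(\beta)+1)}\,\no{\phi^\beta\phi_{[u_\beta,a]}} .
\]
Let $C$ be the SUSY vertex subalgebra generated by the $J_a$ and the $\phi^\alpha$. It is graded by the \emph{charge}, $C=\bigoplus_{i\ge0}C^i$, where $J_a$ has charge $0$ and $\phi^\alpha$ has charge $1$. The following facts are proved in \cite[Section 4]{MRS21}, where our $\ell$ is called $k$.

\begin{proposition}[\cite{MRS21}]\label{prop:MRS}
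The following statements hold for every $k\in\CC$.
\begin{enumerate}[\upshape(i)]
\item As a vertex algebra, $C$ is freely generated by $J_a,DJ_a,\phi^\alpha,D\phi^\alpha$, where $a$ runs over a basis of $\g_{\le0}$ and $\alpha\in I_+$. For $a,a'\in\g_{\le0}$ and $b,b'\in\n_-$,
\begin{equation}\label{eq:brackets}
\begin{gathered}
 {}[J_a{}_\Lambda J_{a'}]=(-1)^{p(a)(p(a')+1)}J_{[a,a']}+\ell\chi(a|a'),\\
 [J_a{}_\Lambda\phi^b]=(-1)^{p(a)(p(b)+1)}\phi^{[a,b]},\qquad [\phi^b{}_\Lambda\phi^{b'}]=0 .
\end{gathered}
\end{equation}
\item The operators $d_0$ and $d_1$ preserve $C$. With $\pi_{\le0}:\g\to\g_{\le0}$ the projection along $\n$,
\begin{align}
 d_0J_a&=-\ell\,D\phi^a+\sum_{\beta\in I_+}(-1)^{(p(a)+1)p(\beta)}\,\no{\phi^\beta J_{\pi_{\le0}[u_\beta,a]}},\label{eq:dJ}\\
 d_0\phi^b&=-\frac12\sum_{\beta,\gamma\in I_+}(-1)^{p(\beta)}\,(b|[u_\beta,u_\gamma])\,\no{\phi^\beta\phi^\gamma}.\label{eq:dphi}
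\end{align}
\item $W^k(\bar\g,f)=\ker\big(d_0+d_1:C^0\to C^1\big)$.
\end{enumerate}
\end{proposition}

The relations \eqref{eq:brackets} are homogeneous for two more $\ZZ_{\ge0}$-gradings, which we call the \emph{weight} and the \emph{degree}. For $a\in\g_{-j}$ and $b\in\g_{-j}\cap\n_-$, the three gradings and their shifts under the differentials are as follows.
\[
\begin{array}{c|cc|cc}
 & D^mJ_a & D^m\phi^b & d_0 & d_1\\ \hline
\text{charge} & 0 & 1 & +1 & +1\\
\text{weight} & 2j & 2j & 0 & +1\\
\text{degree} & m+1 & m & 0 & -1
\end{array}
\]
They are additive under normally ordered products. Each subspace of fixed weight and degree is finite-dimensional. Separating $(d_0+d_1)^2=0$ by weight gives
\begin{equation}\label{eq:double}
 d_0^2=0,\qquad d_0d_1+d_1d_0=0,\qquad d_1^2=0 .
\end{equation}

The weight $0$ subspace $V$ of $C$ is generated by the $J_a$ with $a\in\g_0$. It is the SUSY affine vertex algebra of $\g_0$ for the form $\ell(\cdot|\cdot)$, denoted by $V^{\xi_k}(\bar\g_0)$ in \cite{Son24}. We have $d_0V=0$, since $C^1$ has no component of weight $0$. The projection onto weight $0$ is a homomorphism of SUSY vertex algebras, and its restriction
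\[
 \mu_k:W^k(\bar\g,f)\longrightarrow V
\]
is the \emph{Miura map}.

\section{Free field realization of SUSY W-algebras}\label{sec:FF}

\subsection{Indecomposable roots}
Let $I_0\subset I_+$ consist of the roots that are not a sum of two elements of $I_+$. Let $Q_0$ be the lattice spanned by the roots of $\g_0$. We write $[\alpha]$ for the class of $\alpha\in I_0$ under congruence modulo $Q_0$, and $[I_0]$ for the set of classes.

For $j\ge1$, the representation theory of $\mathfrak{sl}(2)$ gives $\g_j=[E,\g_{j-1}]$. Since $\ad E=(\ad e)^2$, we obtain $\g_j=[e,\g_{j-1/2}]$. Therefore
\begin{equation}\label{eq:nn}
 [\n,\n]=\g_{\ge1},\qquad I_0=\{\alpha\in I_+\mid u_\alpha\in\g_{1/2}\}.
\end{equation}

\subsection{Dependence of the differential on the level}
By a \emph{mode} we mean an operator $x_{(n)}$, where $x$ is one of the generators in Proposition \ref{prop:MRS}(i). It is a \emph{creation mode} if $n<0$. The modes of $J_a$ and $DJ_a$ with $a\in\g_0$ are called \emph{Levi modes}. The modes of $J_b,DJ_b,\phi^b,D\phi^b$ with $b\in\n_-$ are called \emph{nilpotent modes}.

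By \eqref{eq:brackets}, the $\lambda$-bracket of two generators is a linear combination of generators with coefficients independent of $k$, plus a multiple of $\ell$ or $\ell\lambda$. Since $(\g_{\le0}|\n_-)=0$, the level occurs only in the commutator of two Levi modes, exactly one of which is a creation mode. Moreover, the commutator of a nilpotent mode with any mode is a linear combination of nilpotent modes.

In particular, the Levi creation modes and the nilpotent creation modes span Lie superalgebras $\fa$ and $\fb$ that do not depend on $k$. Let $\sigma:S(\fb)\to U(\fb)$ be the supersymmetrization. By the PBW theorem, the map
\begin{equation}\label{eq:PBW}
 U(\fa)\otimes S(\fb)\longrightarrow C,\qquad u\otimes s\longmapsto u\,\sigma(s)\vac
\end{equation}
is bijective. We use it to identify the spaces $C$ for all $k$, and we call an operator \emph{constant} if it is independent of $k$ under this identification. Put $B=U(\fb)\vac=1\otimes S(\fb)$. Commuting a mode into position in \eqref{eq:PBW} shows the following two facts, because in neither case does a commutator of two Levi modes arise.
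\begin{enumerate}[(a)]
\item Every nilpotent mode is constant on $C$ and preserves $B$.
\item The restriction of every mode to $B$ is a constant map $B\to C$.
\end{enumerate}

Let $\delta$ be the odd derivation of $S(\fb)$ that kills the modes of $\phi^b$ and $D\phi^b$ and satisfies
\begin{equation}\label{eq:delta}
 \delta\big((J_b)_{(-m)}\big)=-(D\phi^b)_{(-m)},\qquad
 \delta\big((DJ_b)_{(-m)}\big)=m\,\phi^b_{(-m-1)}
\end{equation}
for $b\in\n_-$ and $m\ge1$. Operators on $S(\fb)$ will act on $C$ through the second factor of \eqref{eq:PBW}.

\begin{lemma}\label{lem:pencil}
We have $d_0=\ell\,\delta+d'$, where $d'$ is constant.
\end{lemma}

\begin{proof}
Since $d_0$ kills $V$, it supercommutes with $U(\fa)$, and so does $\delta$. The action of $U(\fa)$ is constant, so it suffices to consider the restriction of $d_0$ to $B$.

Let $x\in\fb$. By \eqref{eq:dJ}, \eqref{eq:dphi} and $d_0D=-Dd_0$, we have
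\[
 [d_0,x]=\ell\,\delta(x)+q(x),
\]
where $q(x)$ is a linear combination, with coefficients independent of $k$, of operators
\[
 (\no{yy'})_{(n)}=\sum_{j<0}y_{(j)}\,y'_{(n-j-1)}\pm\sum_{j\ge0}y'_{(n-j-1)}\,y_{(j)} .
\]
Here $y$ is some $\phi^\beta$ or $D\phi^\beta$, and $y'$ is a generator. As $y_{(j)}$ is a nilpotent mode, (a) and (b) show that every summand is constant on $B$. Hence $q(x)$ is constant on $B$. Now, for $x_1,\dots,x_r\in\fb$,
\[
 d_0\,x_1\cdots x_r\vac=\sum_{i=1}^r(-1)^{p(x_1)+\dots+p(x_{i-1})}\,x_1\cdots x_{i-1}\big(\ell\,\delta(x_i)+q(x_i)\big)x_{i+1}\cdots x_r\vac .
\]
The terms containing $q(x_i)$ are independent of $k$, since $x_{i+1}\cdots x_r\vac\in B$ and $x_1\cdots x_{i-1}$ is constant by (a). After supersymmetrization in $x_1,\dots,x_r$, the remaining terms add up to $\ell\,\sigma(\delta(x_1\cdots x_r))\vac$.
\end{proof}

\subsection{Cohomology of the standard differential}
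Let $\HH=H(C,d_0)$, which is the SUSY vertex algebra called $E_1^k$ in \cite{Son24}. It inherits the three gradings, and we write $\HH^i$ for its part of charge $i$.

Put $\fb_0=\Span\{\phi^\alpha_{(-1)}\mid\alpha\in I_+\}$. Then $1\otimes S(\fb_0)$ is the degree $0$ subspace of $C$, so it is stable under $d_0$. Consequently
\[
 A=U(\fa)\otimes S(\fb_0)
\]
is a subcomplex of $(C,d_0)$, on which $d_0$ acts through the second factor.

\begin{proposition}\label{prop:key}
For all $k$ outside a countable subset of $\CC$, the inclusion $A\subset C$ induces an isomorphism $H(A,d_0)\simeq\HH$.
\end{proposition}

\begin{proof}
Let $\fb_J\subset\fb$ be the span of the creation modes of $J_b$ and $DJ_b$ for $b\in\n_-$. By \eqref{eq:delta}, the map $\delta$ is injective on $\fb_J$, and
\[
 \fb=\fb_J\oplus\delta(\fb_J)\oplus\fb_0 .
\]
Let $\eta$ be the odd derivation of $S(\fb)$ that inverts $\delta$ on $\delta(\fb_J)$ and kills $\fb_J\oplus\fb_0$. The even derivation $N=\delta\eta+\eta\delta$ is the identity on $\fb_J\oplus\delta(\fb_J)$ and is zero on $\fb_0$. Thus $N$ is diagonalizable on $C$ with kernel $A$, and it is invertible on $C/A$.

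Both $\delta$ and $\eta$ kill $A$, so $\delta$, $\eta$, $d_0$ and $d'$ all act on $C/A$. By Lemma \ref{lem:pencil}, on this quotient we have
\begin{equation}\label{eq:laplacian}
 \square:=d_0\eta+\eta d_0=\ell N+R,\qquad R:=d'\eta+\eta d' .
\end{equation}
The operators $N$ and $R$ are constant and preserve weight and degree. Hence $N^{-1}R$ is a direct sum of countably many finite matrices independent of $k$, and it has countably many eigenvalues.

If $-\ell$ is not one of them, then $\square$ is invertible. As $\square$ commutes with $d_0$, every cocycle $c\in C/A$ then satisfies $c=d_0\eta\,\square^{-1}c$. So $C/A$ is acyclic, which proves the proposition.
\end{proof}

From now on, $k$ is called \emph{generic} if $\ell\neq0$ and $-\ell$ is not an eigenvalue of $N^{-1}R$ on $C/A$. For $[\alpha]\in[I_0]$, put
\[
 M_{[\alpha]}=U(\fa)\otimes\Span\{\phi^\beta\mid\beta\in[\alpha]\}\subset A .
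\]

\begin{corollary}\label{cor:H}
For generic $k$, we have $\HH^0=V$ and $\HH^1=\bigoplus_{[\alpha]\in[I_0]}M_{[\alpha]}$. In particular, $\HH^0$ is concentrated in weight $0$ and $\HH^1$ is concentrated in weight $1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:key}, $\HH\simeq U(\fa)\otimes H(S(\fb_0),d_0)$. The charge $0$ part of $S(\fb_0)$ is $\CC\vac$, which is killed by $d_0$. The charge $1$ part is $\{\phi^b\mid b\in\n_-\}$. In \eqref{eq:dphi}, the terms indexed by $(\beta,\gamma)$ and $(\gamma,\beta)$ are equal, and $[u_\beta,u_\beta]=0$ whenever $\phi^\beta$ is odd. Hence $d_0\phi^b=0$ if and only if $(b|[\n,\n])=0$. By \eqref{eq:nn}, this means that $b\in\g_{-1/2}=\Span\{u^\alpha\mid\alpha\in I_0\}$.
\end{proof}

\subsection{Screening operators and the Miura map}
Let $k$ be generic. The derivations $(DJ_h)_{(0)}$, $h\in\h$, define an action of $\h$ on $\HH$ in which $J_a$ and $\phi^b$ transform like $a$ and $b$. The eigenvalues of $\h$ on $V$ lie in $Q_0$, and $M_{[\alpha]}$ is the sum of the eigenspaces of $\HH^1$ with eigenvalue in $-\alpha+Q_0$. So each $M_{[\alpha]}$ is a $V$-submodule, and the products in $\HH$ give maps
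\[
 \phi^\beta_{(0|0)}:V\longrightarrow M_{[\alpha]}\qquad(\beta\in[\alpha]).
\]

\begin{theorem}\label{thm:main}
For generic $k$, the Miura map $\mu_k$ is an isomorphism
\[
 W^k(\bar\g,f)\simeq\bigcap_{[\alpha]\in[I_0]}\ker\Big(\sum_{\beta\in[\alpha]}(f|u_\beta)\,\phi^\beta_{(0|0)}\Big)\subset V=V^{\xi_k}(\bar\g_0).
\]
\end{theorem}

\begin{proof}
We have $(f|u_\beta)=0$ unless $\beta\in I_0$, and the sum of the $M_{[\alpha]}$ is direct. The intersection is therefore the space of those $v\in V$ for which $d_1v$ is zero in $\HH^1$, namely
\[
 K=\{v\in V\mid d_1v\in d_0C^0\}.
\]
Write $w\in C^0$ as a finite sum $\sum_{n\ge0}w_n$ with $w_n$ of weight $n$. By Proposition \ref{prop:MRS}(iii) and $d_0V=0$, the element $w$ lies in $W^k(\bar\g,f)$ if and only if
\begin{equation}\label{eq:stairs}
 d_0w_n=-d_1w_{n-1}\qquad\text{for all }n\ge1 .
\end{equation}
The case $n=1$ shows that $\mu_k(w)=w_0$ lies in $K$. Also, $d_0$ is injective on the positive weight part of $C^0$ by Corollary \ref{cor:H}. Thus \eqref{eq:stairs} determines all the $w_n$ from $w_0$, and $\mu_k$ is injective.

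Conversely, let $w_0\in K$, and suppose that its components have degree at most $r$. We solve \eqref{eq:stairs} with $w_n$ of degree at most $r-n$. The element $w_1$ exists by the definition of $K$. If $w_1,\dots,w_n$ have been found, then \eqref{eq:double} gives
\[
 d_0(d_1w_n)=-d_1d_0w_n=d_1^2w_{n-1}=0 .
\]
So $d_1w_n$ is a cocycle of charge $1$ and weight $n+1\ge2$. It is a coboundary by Corollary \ref{cor:H}, which gives $w_{n+1}$. At each step the primitive can be taken with the stated weight and degree, because $d_0$ preserves both gradings and $d_1$ lowers the degree by $1$. It follows that $w_n=0$ for $n>r$. Hence $\sum_nw_n$ is an element of $W^k(\bar\g,f)$ with image $w_0$.
\end{proof}

Now assume that $\g_0=\h$. Then $Q_0=0$, and $I_0$ is the set $\Pi$ of simple roots. Define $h_\alpha\in\h$ by $(h_\alpha|h)=\alpha(h)$. The map $\ad f$ is injective on $\g_{1/2}$, since its square is $-\ad F$, and it sends a vector $u\in\g_{1/2}$ of root $\alpha$ to $-(f|u)h_\alpha$. So each $\alpha\in\Pi$ has multiplicity one and satisfies $(f|u_\alpha)\ne0$. In particular, $[\alpha]=\{\alpha\}$, the root $\alpha$ is odd, and $\phi^\alpha$ is even.

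Let $\nu=\sqrt{\ell}$ and $j_h=J_h/\nu$ for $h\in\h$. By \eqref{eq:brackets},
\begin{equation}\label{eq:heis}
 [j_h{}_\Lambda j_{h'}]=\chi(h|h'),\qquad [j_h{}_\Lambda\phi^\alpha]=-\frac{\alpha(h)}{\nu}\,\phi^\alpha .
\end{equation}
Thus $V$ is the SUSY Heisenberg vertex algebra $\widehat\pi$ of $\h$, and $M_{[\alpha]}$ is its Fock representation $\widehat\pi_{-\alpha/\nu}$ with highest weight vector $\phi^\alpha$.

We write $\alpha$ also for the element $j_{h_\alpha}\in\widehat\pi$, and put
\[
 \alpha(z)_+=\sum_{n<0}\alpha_{(n)}z^{-n-1},\qquad \alpha(z)_-=\sum_{n\ge0}\alpha_{(n)}z^{-n-1}.
\]
Let $s_\alpha:\widehat\pi\to\widehat\pi_{-\alpha/\nu}$ be the map $u\vac\mapsto u\phi^\alpha$, $u\in U(\fa)$. The exponential superfield of \cite{Son24}, acting on $\widehat\pi$, is
\begin{equation}\label{eq:expo}
 \expo=\exp\Big(-\frac\theta\nu\,\alpha(z)_+\Big)\,\Gamma_\alpha(z)\,\exp\Big(-\frac\theta\nu\,\alpha(z)_-\Big),
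\end{equation}
where $\Gamma_\alpha(z)$ is the ordinary vertex operator
\[
 \Gamma_\alpha(z)=s_\alpha\exp\Big(\frac1\nu\sum_{n<0}\frac{z^{-n}}{n}(D\alpha)_{(n)}\Big)\exp\Big(\frac1\nu\sum_{n>0}\frac{z^{-n}}{n}(D\alpha)_{(n)}\Big).
\]
We have omitted the usual factor $z^{-(D\alpha)_{(0)}/\nu}$, which is the identity on $\widehat\pi$.

\begin{theorem}\label{thm:screening}
If $\g_0=\h$ and $k$ is generic, then the Miura map is an isomorphism
\[
 W^k(\bar\g,f)\simeq\bigcap_{\substack{\alpha\in\Pi\\ (f|u_\alpha)\ne0}}\ker\int\expo\,dZ\subset\widehat\pi .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vertex} below, the superfield $Y(\phi^\alpha,Z)$ of $\HH$ restricts to \eqref{eq:expo} on $\widehat\pi$. Its super residue is $\phi^\alpha_{(0|0)}$, so the statement follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The entries of the matrices $N^{-1}R$ lie in the field generated by the structure constants of $\g$, taken in a basis formed by the $u_\alpha$, the $u^\alpha$ and a basis of $\g_0$. Hence $k$ is generic whenever $k+h^\vee$ is transcendental over that field. We do not determine the exceptional levels further.
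\end{remark}

\appendix
\section{The superfield of a ghost}\label{app:vertex}

We keep the assumptions and the notation of Theorem \ref{thm:screening}.

\begin{lemma}\label{lem:vertex}
For $\alpha\in\Pi$, the restriction to $\widehat\pi$ of the superfield $Y(\phi^\alpha,Z)$ of $\HH$ equals $\expo$.
\end{lemma}

\begin{proof}
The operators $(j_h)_{(n)}$ with $n\ge0$ and $(Dj_h)_{(n)}$ with $n\ge1$ act on $\widehat\pi_{-\alpha/\nu}$ as derivatives with respect to the creation modes. Since the form on $\h$ is nondegenerate, we have:
\begin{itemize}
\item[$(*)$] a vector of positive degree in $\widehat\pi_{-\alpha/\nu}$ that is killed by all these operators is zero.
\end{itemize}

We first show that $Y(\phi^\alpha,z)=\Gamma_\alpha(z)$ on $\widehat\pi$. By \eqref{eq:heis}, each of these two series $X(z)$ satisfies
\begin{equation}\label{eq:comm}
 [(j_h)_{(n)},X(z)]=0,\qquad [(Dj_h)_{(n)},X(z)]=-\frac{\alpha(h)}{\nu}\,z^nX(z)\qquad(n\in\ZZ).
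\end{equation}
For both of them, $X(z)\vac$ is a power series with constant term $\phi^\alpha$ whose coefficient of $z^m$ has degree $2m$. Apply their difference to $\vac$. If the result were nonzero, its lowest nonzero coefficient would have positive degree, and by \eqref{eq:comm} it would be killed by the operators in $(*)$. So the difference kills $\vac$. By \eqref{eq:comm} again, it then kills $U(\fa)\vac=\widehat\pi$.

Next, $D\phi^\alpha=-\frac1\nu\,\alpha_{(-1)}\phi^\alpha$ in $\HH$. Indeed, both sides have degree $1$, so among the operators in $(*)$ only the $(j_h)_{(0)}$ can act nontrivially on them. Since $(j_h)_{(0)}\phi^\alpha=0$, we have
\[
 (j_h)_{(0)}D\phi^\alpha=(Dj_h)_{(0)}\phi^\alpha=-\frac{\alpha(h)}{\nu}\,\phi^\alpha=(j_h)_{(0)}\Big(-\frac1\nu\,\alpha_{(-1)}\phi^\alpha\Big),
\]
and $(*)$ gives the claim. On $\widehat\pi$ we therefore obtain
\[
 Y(\phi^\alpha,Z)=Y(\phi^\alpha,z)+\theta\,Y(D\phi^\alpha,z)=\Gamma_\alpha(z)-\frac\theta\nu\big(\alpha(z)_+\Gamma_\alpha(z)+\Gamma_\alpha(z)\alpha(z)_-\big).
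\]
As $\theta^2=0$ and $\Gamma_\alpha(z)$ is even, this is the expansion of \eqref{eq:expo}.
\end{proof}

\end{document}
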